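\documentclass[a4paper,12pt]{article}
\usepackage[hscale=0.8,vscale=0.8,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\me}{\mathrm{me}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\lowerIC}{\underline{\mathrm{IC}}_{11}}
\DeclareMathOperator{\dec}{dec}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The Classical Cost of an Entanglement-Assisted Bit}
\author{Claude}
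\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A channel can be simulated with shared randomness and an $r$-letter message exactly when it is a mixture of deterministic channels of rank at most $r$. Frenkel and Weiner conjectured that $r=4$ suffices for every channel produced by one classical bit and shared entanglement, and they suggested $r=k^2$ for an entanglement-assisted message with $k$ letters. We show that no finite $r$ suffices, even for one bit. With entanglement of local dimension $d$, replacing an assisted bit costs $(1+o(1))\log\log d$ bits in the worst case. If the shared state is maximally entangled, the worst-case cost is exactly three letters. For every $k\ge3$ it is $\Theta(kd)$ letters, with or without this restriction on the state.
\end{abstract}

\section{Introduction}

The noise of a discrete channel can be pictured as the random choice of a map from inputs to outputs. Yang, Xu, Chen, and Zhang \cite{yang} call this map the intrinsic state of the channel. A given channel admits a whole polytope of intrinsic-state distributions, and they study how the rank of the map can be distributed over this polytope. The same question governs channel simulation. A sender and a receiver who draw the map from shared randomness need one letter for each point of its image, so the cost of an exact simulation is the largest rank that they cannot avoid.

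Entanglement can lower this cost. Consider the following task from \cite{fw22}. There are four outputs, and the sender is told two of them that the receiver should avoid. Every map of rank at most two fails on one of the six inputs. With one bit and shared randomness, the six failure probabilities therefore add up to at least $1$. With one bit and a maximally entangled pair of qubits, they can add up to $2-\sqrt2$ (Example~\ref{ex:small}). The channel obtained in this way needs intrinsic states of rank at least three.

How far can this go? Frenkel and Weiner \cite{fw22} proved that rank four is enough for one bit assisted by a maximally entangled state of any dimension. They conjectured that four is enough for all entangled states, and perhaps even three. They also suggested that $k^2$ letters can always replace $k$ assisted letters, and they proposed this as a possible principle limiting the correlations found in nature. No such bound holds for general non-signaling correlations \cite{clmw}.

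The earlier lower bounds that we know of show only that $k$ letters do not suffice, for $k=2$ in \cite{clmw,fw22} and for all $k$ in \cite{vieira}. Among two-qubit states, a non-maximally entangled one can be the better aid to a bit \cite{alimuddin}. Unbounded separations are known when the receiver has an input of its own \cite{pjo,degois}, but that is a different problem. For instance, a four-level quantum message has no finite classical substitute in that setting \cite{degois}, whereas four letters replace it when the receiver has no input \cite{fw15}.

We settle the questions of \cite{fw22} by bounding the rank distribution over the entire polytope of decompositions. There are three results.

1) The conjecture is false, and it stays false if four is replaced by any other number. For every $r$, one assisted bit produces a channel whose intrinsic state has rank greater than $r$ with probability at least $1-2^{-r}$, in every decomposition (Theorem~\ref{thm:lower}). In local dimension $d$, the worst-case number of letters is $\Omega(\log d/\log\log d)$ and at most $\frac12\log d+7$ (Theorem~\ref{thm:upper}).

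2) For one bit and a maximally entangled state, the bound of \cite{fw22} improves from four letters to three, which is optimal (Theorem~\ref{thm:three}).

3) For $k\ge3$ assisted letters, the worst-case number of letters is $\Theta(kd)$, and maximally entangled states already attain this order (Theorem~\ref{thm:k}).

Section~\ref{sec:notation} fixes the notation, and Section~\ref{sec:main} states the results. Section~\ref{sec:proofs} proves them, apart from two routine random constructions that are left to the appendices.

\section{Notations}\label{sec:notation}

All alphabets are finite, and all Hilbert spaces have finite dimension.

\begin{description}[align=right,parsep=0ex,labelwidth=5em,labelsep=0.5em,leftmargin=5.5em]
\item[{$[n]$}] The set $\{1,\ldots,n\}$.
\item[$W(S\mid x)$] The sum of $W(y\mid x)$ over $y\in S$.
\item[$\id$] The identity matrix.
\item[$E_S$] The sum of $E_y$ over $y\in S$, where $(E_y)$ is a measurement, that is, a family of positive semidefinite matrices with sum $\id$.
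\item[$G_{S,T}$] The submatrix of $G$ with rows in $S$ and columns in $T$.
\item[$\norm{G}_p$] The trace norm, Frobenius norm, and operator norm for $p=1,2,\infty$. An empty matrix has norm zero.
\item[$\log$] The binary logarithm.
\end{description}

We use freely that the trace norm is unitarily invariant, is multiplicative under tensor products, and does not increase under multiplication by an orthogonal projection.

\section{Definitions and Main Results}\label{sec:main}

A deterministic channel is a map $D\colon\X\to\Y$, identified with its zero-one stochastic matrix. Its rank is the size of its image. As in \cite{yang}, let $\dec(W)$ be the set of probability distributions $\lambda$ on deterministic channels with $W=\sum_D\lambda_DD$.

\begin{definition}
The signaling dimension \textnormal{\cite{dallarno,doolittle}} of a channel $W$ and its lower intrinsic capacity with the state known at both ends \textnormal{\cite{yang}} are
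\[
\sigma(W):=\min_{\lambda\in\dec(W)}\ \max_{D\in\supp(\lambda)}\rank(D),
\qquad
\lowerIC(W):=\min_{\lambda\in\dec(W)}\sum_D\lambda_D\log\rank(D).
\]
\end{definition}

Fixing all the randomness of a protocol with $r$ letters leaves a map of rank at most $r$. Hence $\sigma(W)$ is the least number of letters with which $W$ can be simulated exactly using shared randomness. Clearly $\lowerIC(W)\le\log\sigma(W)$.

\begin{definition}
A channel $W$, on any alphabets, belongs to $\Q_k(d)$ if there are a density matrix $\rho$ of size at most $d$, positive semidefinite matrices $\beta^x_c$, and measurements $(E^c_y)_{y\in\Y}$, for $c\in[k]$, such that
\begin{equation}\label{eq:model}
W(y\mid x)=\sum_{c=1}^k\tr(E^c_y\beta^x_c)
\quad\text{and}\quad
\sum_{c=1}^k\beta^x_c=\rho
\end{equation}
for all $x$ and $y$. It belongs to $\Q^\me_k(d)$ if $\rho$ can be taken to be a multiple of $\id$. Put
\[
s_k(d):=\sup_{W\in\Q_k(d)}\sigma(W),
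\qquad
s^\me_k(d):=\sup_{W\in\Q^\me_k(d)}\sigma(W).
\]
\end{definition}

\begin{remark}
These are the channels produced by a $k$-letter message and a shared state of local dimension at most $d$ \textnormal{\cite[Section~2]{fw22}}. The sender measures her system and transmits the outcome $c$. This leaves the receiver with the unnormalized state $\beta^x_c$, which he measures with $E^c$. Conversely, given \eqref{eq:model}, restrict to the support of $\rho$ and work in its eigenbasis. The state $\sum_i\sqrt{\rho_{i,i}}\,e_i\otimes e_i$ and the sender's measurement $((\rho^{-1/2}\beta^x_c\rho^{-1/2})^\T)_{c}$ then realize $W$. The superscript $\me$ corresponds to maximally entangled states.
\end{remark}

In this notation, the theorem of \cite{fw22} is $s_2^\me(d)\le4$. The conjecture is $s_2(d)\le4$, and the suggested extension is $s_k(d)\le k^2$. Since $s_k(d)\ge s_2(d)$, our first theorem refutes both, for every $k\ge2$.

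\begin{theorem}\label{thm:lower}
For every integer $r\ge2$ there is a channel $W\in\Q_2(d)$, with $d$ and both alphabet sizes at most $2^{O(r\log r)}$, such that
\[
\lambda\{D\colon\rank(D)\le r\}\le2^{-r}
\quad\text{for every }\lambda\in\dec(W).
\]
In particular, $\sigma(W)>r$ and $\lowerIC(W)\ge(1-2^{-r})\log r$.
\end{theorem}

\begin{theorem}\label{thm:upper}
If $W\in\Q_2(d)$ has $n$ outputs, then
\[
\sigma(W)\le\min\{\tfrac12\log d,\ 4\log n\}+7.
\]
Consequently, there is a constant $\gamma>0$ such that, for all large $d$,
\[
\frac{\gamma\log d}{\log\log d}\le s_2(d)\le\frac12\log d+7.
\]
Both $\log s_2(d)$ and $\sup_{W\in\Q_2(d)}\lowerIC(W)$ equal $(1+o(1))\log\log d$.
\end{theorem}

\begin{theorem}\label{thm:three}
For every $d\ge2$, $s_2^\me(d)=3$.
\end{theorem}

\begin{theorem}\label{thm:k}
For all $k\ge3$ and $d\ge1$,
\[
\frac{kd}{5000}\le s_k^\me(d)\le s_k(d)\le kd.
\]
Moreover, for some $W\in\Q_k^\me(d)$, every deterministic channel in every decomposition of $W$ has rank at least $kd/5000$.
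\end{theorem}

These theorems concern exact simulation, as the conjecture does. Let $\sigma_\epsilon(W)$ be the least $\sigma(W')$ over channels $W'$ whose rows are within total variation distance $\epsilon$ of those of $W$. For fixed $\epsilon$, rejection sampling gives a bound independent of $d$. For one bit this simple method turns out to be nearly optimal.

\begin{proposition}\label{prop:approx}
If $W\in\Q_k(d)$ and $0<\epsilon<1$, then $\sigma_\epsilon(W)\le\lceil k\ln(1/\epsilon)\rceil$. As $\epsilon\to0$,
\[
\sup_d\sup_{W\in\Q_2(d)}\sigma_\epsilon(W)
=\Omega\left(\frac{\log(1/\epsilon)}{\log\log(1/\epsilon)}\right).
\]
\end{proposition}

The constants in Theorem~\ref{thm:lower} are very large, and we have not optimized them. For $k=3$, a small explicit counterexample to the bound $k^2$ is given in Example~\ref{ex:trit}.

\section{Proofs of Main Results}\label{sec:proofs}

We use two facts about $\dec(W)$. The first limits the weight that a decomposition can place on low ranks.

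\begin{proposition}\label{prop:exclude}
Let $(B_x)_{x\in\X}$ be subsets of $\Y$ such that every set of at most $r$ outputs lies in some $B_x$. Then, for every channel $W$ and every $\lambda\in\dec(W)$,
\[
\lambda\{D\colon\rank(D)\le r\}\le\sum_xW(B_x\mid x).
\]
\end{proposition}

\begin{proof}
If $\rank(D)\le r$, the image of $D$ lies in some $B_x$, and so $D(x)\in B_x$ for this $x$. Now use $\lambda\{D\colon D(x)\in B_x\}=W(B_x\mid x)$ and the union bound.
\end{proof}

The second builds decompositions. It is the method of \cite{fw15,fw22}. For a list $R$ of outputs, $R\subseteq S$ means that all its entries lie in $S$.

\begin{proposition}\label{prop:hall}
If a random list $R\in\Y^r$ satisfies $\Pr(R\subseteq S)\le W(S\mid x)$ for all $x\in\X$ and $S\subseteq\Y$, then $\sigma(W)\le r$.
\end{proposition}

\begin{proof}
Fix $x$, and join each list to the outputs that it contains. If a family $\mathcal F$ of lists has neighborhood $S$, then $\Pr(R\in\mathcal F)\le\Pr(R\subseteq S)\le W(S\mid x)$. By the weighted form of Hall's theorem \cite[Corollary~2.1.5]{lp}, this condition gives a coupling of $R$ with an output $Y_x\sim W(\cdot\mid x)$ that is always an entry of $R$. Draw the variables $Y_x$ independently given $R$. The random map $x\mapsto Y_x$ has rank at most $r$, and its law lies in $\dec(W)$.
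\end{proof}

\subsection{The Lower Bound on $s_2(d)$}

We first turn the design of a protocol into a problem about submatrices. For $B\subseteq[2]\times\Z$ and $c\in[2]$, write $B_c=\{z\colon(c,z)\in B\}$.

\begin{proposition}\label{prop:protocol}
Let $G$ be a nonzero real matrix with rows and columns indexed by $\Z$. Let $\X$ be a nonempty family of subsets of $\Y=[2]\times\Z$. There is a channel $W\in\Q_2(|\Z|)$ from $\X$ to $\Y$ with
\[
W(B\mid B)\le\frac{\norm{G_{B_1,B_2}}_1}{\norm{G}_1}
\quad\text{for all }B\in\X.
\]
\end{proposition}

\begin{proof}
Take a singular value decomposition $G/\norm{G}_1=O_1\rho O_2^\T$. Then $\rho$ is a density matrix. Set $E^c_{(c,z)}=O_c^\T e_ze_z^\T O_c$, where $e_z$ is a standard basis column, and set $E^c_{(c',z)}=0$ for $c'\ne c$. Fix $B\in\X$. The matrices $E=E^1_B$ and $F=E^2_B$ are orthogonal projections, and
\[
\norm{E\rho F}_1=\norm{G_{B_1,B_2}}_1/\norm{G}_1.
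\]

On input $B$ the sender uses the Helstrom measurement for $X=\rho^{1/2}E\rho^{1/2}$ and $Y=\rho^{1/2}F\rho^{1/2}$. That is, let $P$ project onto the negative eigenspaces of $X-Y$, and put $\beta_1^B=\rho^{1/2}P\rho^{1/2}$ and $\beta_2^B=\rho-\beta_1^B$. Then
\begin{equation}\label{eq:helstrom}
W(B\mid B)=\tr Y+\tr(P(X-Y))=\tfrac12(\tr X+\tr Y-\norm{X-Y}_1).
\end{equation}
The Powers--St{\o}rmer inequality \cite{ps} states that $\norm{X^{1/2}-Y^{1/2}}_2^2\le\norm{X-Y}_1$ for positive semidefinite $X$ and $Y$. Hence
\[
W(B\mid B)\le\tr(X^{1/2}Y^{1/2})\le\norm{X^{1/2}Y^{1/2}}_1.
\]
By polar decomposition, $E\rho^{1/2}=UX^{1/2}$ and $F\rho^{1/2}=U'Y^{1/2}$ with $U$ and $U'$ unitary. The last norm therefore equals $\norm{E\rho F}_1$.
\end{proof}

We now need a matrix whose entries are covered by a few rectangles, each carrying a tiny fraction of its trace norm. The corresponding problem for rank goes back to Razborov \cite{razborov}. Robere, Pitassi, Rossman, and Cook \cite{rprc} and Pitassi and Robere \cite{pr} obtained exponential gaps for it by lifting unsatisfiable formulas to the pattern matrices of Sherstov \cite{sherstov}. We adapt their idea to the trace norm. The function that we lift is a truncated product of parity constraints, as in the work of Grigoriev \cite{grigoriev} and Schoenebeck \cite{schoenebeck}. No theorem of these papers is needed below.

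For $w\in\{\pm1\}^N$ and $A\subseteq[N]$, write $w^A=\prod_{j\in A}w_j$. A constraint is a pair $(V_i,b_i)$ with $V_i\subseteq[N]$ and $b_i\in\{\pm1\}$. It is violated by $w$ if $b_iw^{V_i}=-1$. For a set $I$ of indices, let $V_I$ be the symmetric difference of the sets $V_i$, $i\in I$, and let $b_I=\prod_{i\in I}b_i$. The following standard fact is proved in Appendix~\ref{app:parity}.

\begin{proposition}\label{prop:parity}
Let $t\ge1$ be an integer, $N=2^{15}t$, and $M=6N$. There are constraints $(V_i,b_i)_{i\in[M]}$ such that
\begin{enumerate}[label=\textnormal{(\alph*)},itemsep=0ex]
\item $|V_i|\le5$ for all $i$;
\item $|V_I|\ge|I|$ whenever $|I|\le t$;
\item every $w\in\{\pm1\}^N$ violates at least $M/4$ constraints.
\end{enumerate}
\end{proposition}

Fix such a system. Let
\[
H=\begin{pmatrix}1&-1\\-1&1\end{pmatrix}\otimes
\begin{pmatrix}1&1\\1&-1\end{pmatrix}^{\otimes42},
\]
with rows and columns indexed by $\Sigma=\{0,1\}^{43}$, and let $\Z=\Sigma^N$. A pair $(z,z')\in\Z\times\Z$ determines the assignment
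\[
w(z,z')=(H_{z_j,z'_j})_{j\in[N]}\in\{\pm1\}^N.
\]
We say that the pair violates a constraint if this assignment does.

\begin{proposition}\label{prop:matrix}
There is a nonzero real matrix $G$, indexed by $\Z\times\Z$, with the following property. If all pairs in $S\times T$ violate one and the same constraint, then
\[
\norm{G_{S,T}}_1\le2^{-t}\norm{G}_1.
\]
\end{proposition}

\begin{proof}
Let $J$ be the all-one matrix of the same size as $H$. We have $\norm{J}_1=2^{43}$ and $\norm{H}_1=2(2\sqrt2)^{42}=2^{64}$. For $A\subseteq[N]$, let $K(A)$ be the tensor product of $N$ factors, with $J$ in the positions of $A$ and $H$ elsewhere. Then
\begin{equation}\label{eq:K}
\norm{K(A)}_1=2^{64N-21|A|}
\quad\text{and}\quad
K(A)_{z,z'}=w^{[N]}w^A,
\end{equation}
where $w=w(z,z')$. Define
\[
G=\sum_{I\subseteq[M],\ |I|\le t}b_IK(V_I).
\]

Let $\Pi$ be the orthogonal projection $\id-2^{-43}J$. Then $\Pi J=0$, and $\Pi H=H$ because every column of $H$ sums to zero. By (b), $V_I$ is nonempty for $1\le|I|\le t$. Thus $\Pi^{\otimes N}G=K(\emptyset)$, which gives
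\begin{equation}\label{eq:Glarge}
\norm{G}_1\ge2^{64N}.
\end{equation}

By \eqref{eq:K}, the entries of $G$ are
\[
G_{z,z'}=w^{[N]}\sum_{|I|\le t}\ \prod_{h\in I}b_hw^{V_h}.
\]
Suppose that $(z,z')$ violates constraint $i$. The terms of $I$ and $I\cup\{i\}$ then cancel whenever $i\notin I$ and $|I|<t$. So on all such pairs $G$ agrees with
\[
G^{(i)}=\sum_{|I|=t,\ i\notin I}b_IK(V_I).
\]
This sum has at most $\binom Mt\le(6e\cdot2^{15})^t\le2^{20t}$ terms. By (b) and \eqref{eq:K}, each has trace norm at most $2^{64N-21t}$. If all pairs in $S\times T$ violate constraint $i$, we obtain
\[
\norm{G_{S,T}}_1=\norm{G^{(i)}_{S,T}}_1\le\norm{G^{(i)}}_1\le2^{64N-t}.
\]
Comparison with \eqref{eq:Glarge} finishes the proof.
\end{proof}

It remains to place every list of $r$ outputs inside one of few sets that the sender can almost surely avoid.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put $\ell=\lceil5\log r\rceil$ and $t=256r\ell$. Take $N$, $M$, $\Z$, and $G$ as above, and let $\Y=[2]\times\Z$. The dimension will be $d=|\Z|=2^{43N}=2^{O(r\log r)}$.

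Consider a list $L\in[M]^\ell$ of constraints and a list $R=((c_1,z^1),\ldots,(c_r,z^r))$ of outputs. Say that $L$ \emph{refutes} $R$ if, whenever $c_a=1$ and $c_{a'}=2$, the pair $(z^a,z^{a'})$ violates some constraint in $L$. Every $R$ is refuted by some $L$. Indeed, there are at most $r^2/4$ such pairs. For a uniformly random $L$, property (c) shows that a given pair violates no constraint in $L$ with probability at most $(3/4)^\ell\le r^{-2}$.

Let $A_L$ be the union of the sets $V_i$ with $i$ in $L$. By (a), $|A_L|\le5\ell$. Define
\[
C_a=\{z\in\Z\colon z_j=z^a_j\text{ for all }j\in A_L\},
\qquad
B(L,R)=\bigcup_{a=1}^r\{c_a\}\times C_a.
\]
The input alphabet $\X$ is the family of distinct sets $B(L,R)$ such that $L$ refutes $R$. Since $R\subseteq B(L,R)$, every set of at most $r$ outputs lies in a member of $\X$. Let $W$ be the channel given by Proposition~\ref{prop:protocol}.

Fix $B=B(L,R)\in\X$, where $L$ refutes $R$. Any two of the sets $C_a$ are equal or disjoint. Hence $B_1\times B_2$ is a disjoint union of at most $r^2$ rectangles $C_a\times C_{a'}$ with $c_a=1$ and $c_{a'}=2$. On such a rectangle, the coordinates of $w$ in $A_L$ are constant. The constraint in $L$ violated by $(z^a,z^{a'})$ is therefore violated throughout the rectangle. Proposition~\ref{prop:matrix} and the triangle inequality yield
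\[
W(B\mid B)\le r^22^{-t}.
\]

The set $B(L,R)$ is determined by $L$, the labels $c_a$, and the restrictions of the $z^a$ to $A_L$. Since $\ell\le5r$ and $r\ge2$, we have $M\le2^{26}r\ell\le2^{29+2r}\le2^{17r}$. Thus
\[
|\X|\le M^\ell(2\cdot2^{43\cdot5\ell})^r\le2^{233r\ell},
\]
and so
\begin{equation}\label{eq:total}
\sum_{B\in\X}W(B\mid B)\le r^22^{-23r\ell}\le2^{-r}.
\end{equation}
The theorem follows from Proposition~\ref{prop:exclude}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:approx}]
By \eqref{eq:model}, $W(y\mid x)\le kQ(y)$ for the probability distribution
\begin{equation}\label{eq:Q}
Q(y)=\frac1k\sum_{c=1}^k\tr(E^c_y\rho).
\end{equation}
Let the parties share $r$ independent samples from $Q$. The sender accepts a sample $y$ with probability $W(y\mid x)/(kQ(y))$. She names the first accepted sample, or the first sample if none is accepted. An accepted sample has law $W(\cdot\mid x)$, and none is accepted with probability $(1-1/k)^r\le e^{-r/k}$. This proves the upper bound.

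For the lower bound, take the channel $W$ of Theorem~\ref{thm:lower}, with $r$ the largest integer such that $\epsilon\le2^{-233r\ell-1}$. By \eqref{eq:total}, every $W'$ within distance $\epsilon$ of $W$ has $\sum_BW'(B\mid B)\le2^{-r}+\frac12<1$. Proposition~\ref{prop:exclude} gives $\sigma(W')>r$.
\end{proof}

\subsection{The Upper Bounds on $s_2(d)$ and $s_2^\me(d)$}

The next estimates allow us to apply Proposition~\ref{prop:hall}. The last of them is a variant of a trace inequality in \cite{fw22}.

\begin{proposition}\label{prop:trace}
Let $0\le E,F\le\id$, and let $\beta_1,\beta_2\ge0$ add up to a density matrix $\rho$. Put $f=\tr(E\beta_1)+\tr(F\beta_2)$. Then
\begin{align}
\tr(E\rho)+\tr(F\rho)&\le1+f,\label{eq:t1}\\
\tr(E\rho F\rho)&\le2\norm{\rho}_\infty f,\label{eq:t2}\\
|\tr(E\rho F)|^2&\le2f.\label{eq:t3}
\end{align}
\end{proposition}

\begin{proof}
Inequality \eqref{eq:t1} follows from $\tr(E\beta_2)+\tr(F\beta_1)\le1$. Let $f_1=\tr(E\beta_1)$ and $f_2=\tr(F\beta_2)$. Since $\beta_1\le\rho$ and $E^2\le E$,
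\begin{align*}
\norm{E^{1/2}\beta_1F^{1/2}}_2
&\le\norm{E^{1/2}\beta_1^{1/2}}_2\norm{\beta_1^{1/2}}_\infty
\le\sqrt{\norm{\rho}_\infty f_1},\\
|\tr(E\beta_1F)|
&\le\norm{E\beta_1^{1/2}}_2\norm{\beta_1^{1/2}F}_2\le\sqrt{f_1}.
\end{align*}
By symmetry, the final bounds also hold with $\beta_2$ and $f_2$ in place of $\beta_1$ and $f_1$. Add the two bounds in each case, and use $(\sqrt{f_1}+\sqrt{f_2})^2\le2f$ and $\tr(E\rho F\rho)=\norm{E^{1/2}\rho F^{1/2}}_2^2$.
\end{proof}

For $W\in\Q_2(d)$ we use the distribution $Q$ of \eqref{eq:Q}, together with the probability distribution
\[
\pi(y,y')=\frac{\tr(E^1_y\rho E^2_{y'}\rho)}{\tr(\rho^2)}
\]
on pairs of outputs. Neither depends on the input. For $E=E^1_S$, $F=E^2_S$, and $\beta_c=\beta_c^x$, the number $f$ in Proposition~\ref{prop:trace} is $W(S\mid x)$.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Suppose that $\kappa\ge1$ and that a random pair $R_0$ of outputs satisfies
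\begin{equation}\label{eq:pair}
\Pr(R_0\subseteq S)\le2\kappa W(S\mid x)
\quad\text{for all }S\text{ and }x.
\end{equation}
We claim that $\sigma(W)\le\log\kappa+7$. Form $R$ by appending to $R_0$ a further $m=\lceil\log\kappa\rceil+4$ independent samples from $Q$. Let $\phi(f)=((1+f)/2)^m$, and write $f_0=1/(2\kappa)=2^{-u}$, so that $u\ge1$ and $m\ge u+3$. With $f=W(S\mid x)$, \eqref{eq:t1} and \eqref{eq:pair} give
\[
\Pr(R\subseteq S)\le\min\{1,f/f_0\}\,\phi(f).
\]
Since $(u+3)2^{-u}\le2$,
\[
\phi(f_0)\le2^{-u-3}\exp((u+3)2^{-u})\le\frac{e^2}{8}f_0\le f_0.
\]
For $f\le f_0$, monotonicity of $\phi$ shows that $\Pr(R\subseteq S)\le f$. For $f\ge f_0$, convexity of $\phi$ and $\phi(1)=1$ give $\phi(f)\le f$. The claim now follows from Proposition~\ref{prop:hall}.

If $R_0$ has law $\pi$, then \eqref{eq:t2} gives \eqref{eq:pair} with $\kappa=\sqrt d$, because
\[
\norm{\rho}_\infty/\tr(\rho^2)\le(\tr(\rho^2))^{-1/2}\le\sqrt d.
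\]
Alternatively, the $n^2$ numbers $\tr(E^1_y\rho E^2_{y'})$ add up to $1$, so one of them has modulus at least $n^{-2}$. Let $R_0$ be this fixed pair $(y,y')$. If $R_0\subseteq S$, then \eqref{eq:t3} gives
\[
W(S\mid x)\ge\tr(E^1_y\beta_1^x)+\tr(E^2_{y'}\beta_2^x)\ge\frac1{2n^4}.
\]
So \eqref{eq:pair} also holds with $\kappa=n^4$. This proves the bound on $\sigma(W)$.

For large $d$, Theorem~\ref{thm:lower} supplies a channel in $\Q_2(d)$ with $r=\Omega(\log d/\log\log d)$. The remaining assertions follow from this and from $\lowerIC(W)\le\log\sigma(W)$.
\end{proof}

For a maximally entangled state, a single extra sample is enough. To see this, we apply \eqref{eq:t2} both to a set and to its complement.

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Let $\rho$ be a multiple of $\id$. Then $\norm{\rho}_\infty=\tr(\rho^2)$, and $Q$ is the average of the two marginals of $\pi$. Let $R$ consist of a pair drawn from $\pi$ and an independent sample from $Q$. Fix $S$ and $x$, and put
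\[
f=W(S\mid x),\qquad a=\pi(S\times S),\qquad a'=\pi((\Y\setminus S)\times(\Y\setminus S)).
\]
Then $2Q(S)=1+a-a'$, and \eqref{eq:t2} gives $a\le2f$.

Next apply \eqref{eq:t2} to $\id-E^1_S$ and $\id-E^2_S$, with $\beta_1^x$ and $\beta_2^x$ interchanged. This gives
\[
\frac{a'}2\le\tr((\id-E^1_S)\beta_2^x)+\tr((\id-E^2_S)\beta_1^x)
=1-2Q(S)+f=f-a+a',
\]
that is, $2f\ge a+(a-a')$. Combining the two bounds and using $0\le a\le1$, we get
\[
\Pr(R\subseteq S)=\frac{a+a(a-a')}2\le\frac{a+\max\{0,a-a'\}}2\le f.
\]
By Proposition~\ref{prop:hall}, $\sigma(W)\le3$. The matching lower bound is known \cite{clmw,fw22} and is recalled in Example~\ref{ex:small}.
\end{proof}

\begin{example}\label{ex:small}
Apply the construction of Proposition~\ref{prop:protocol} to $G=(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix})$, with the six two-element subsets of $\Y$ as inputs. Here $\rho=\id/2$. By \eqref{eq:helstrom}, $W(B\mid B)$ is $0$ for the two inputs with $B_1$ or $B_2$ empty, and it is $(2-\sqrt2)/4$ for the other four. The sum is $2-\sqrt2<1$, so $\sigma(W)\ge3$ by Proposition~\ref{prop:exclude}.
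\end{example}

\subsection{$s_k(d)$ and $s_k^\me(d)$ for $k\ge3$}

With a third letter, the sender can avoid a set of outputs with certainty. The reason is a subspace version of the criterion of Caves, Fuchs, and Schack \cite{cfs} for excluding one of three pure states. That criterion was applied in \cite{hb} to a communication task in which the receiver has an input. Our proof splits a Gram matrix in the manner of \cite{jrs}.

\begin{proposition}\label{prop:subspaces}
Let $U_1,U_2,U_3$ be matrices with $d$ rows, each with orthonormal columns (possibly none). If $\norm{U_c^*U_{c'}}_\infty<1/2$ for $c\ne c'$, then there is a measurement $(A_1,A_2,A_3)$ with $U_c^*A_cU_c=0$ for all $c$.
\end{proposition}

\begin{proof}
We may assume that $U=(U_1\ U_2\ U_3)$ has at least one column. View $\Lambda=U^*U$ as a $3\times3$ block matrix. Obtain $\Lambda_c$ from $\Lambda$ by setting block row and block column $c$ to zero and halving the other two diagonal blocks. Then $\Lambda=\Lambda_1+\Lambda_2+\Lambda_3$. By the hypothesis, each $\Lambda_c$ is positive definite on its two remaining blocks, so $\Lambda$ is invertible. Put
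\[
A_c=U\Lambda^{-1}\Lambda_c\Lambda^{-1}U^*+\tfrac13(\id-U\Lambda^{-1}U^*).
\]
The matrix $U\Lambda^{-1}U^*$ is the orthogonal projection onto the range of $U$. Hence the $A_c$ are positive semidefinite and add up to $\id$. Finally, $U^*A_cU=\Lambda_c$, whose $c$-th diagonal block is zero.
\end{proof}

Suitable bases are constructed in Appendix~\ref{app:bases}.

\begin{proposition}\label{prop:bases}
Let $s=\lfloor d/1000\rfloor$. There are $d\times d$ orthogonal matrices $O_1,O_2,O_3$ such that, for $c\ne c'$, every submatrix of $O_c^\T O_{c'}$ with at most $s$ rows and at most $s$ columns has operator norm less than $1/2$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:k}]
The theorem of \cite{fw15} states that a channel $W(y\mid x)=\tr(F_y\tau_x)$, with $m\times m$ density matrices $\tau_x$ and a measurement $(F_y)$, has $\sigma(W)\le m$. Taking $\tau_x=\bigoplus_c\beta_c^x$ and $F_y=\bigoplus_cE^c_y$ gives $s_k(d)\le kd$.

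For the lower bound, let $g=\lfloor k/3\rfloor\ge k/5$ and $\rho=\id/d$. Take $s$ and $O_1,O_2,O_3$ from Proposition~\ref{prop:bases}. The messages are the pairs $(j,c)\in[g]\times[3]$. On message $(j,c)$, the receiver measures in the basis of columns of $O_c$. If the outcome is $i\in[d]$, he outputs $(j,c,i)$.

The inputs are the pairs $(j,B)$ with $j\in[g]$, $B\subseteq[3]\times[d]$, and $|B|\le s$. Given such an input, let $U_c$ consist of the columns $i$ of $O_c$ with $(c,i)\in B$, and take $A_1,A_2,A_3$ from Proposition~\ref{prop:subspaces}. In \eqref{eq:model}, assign $A_c/d$ to the message $(j,c)$ and zero to all other messages. On input $(j,B)$, the output of the resulting channel $W\in\Q_k^\me(d)$ always has first coordinate $j$ and never lies in $\{j\}\times B$.

Every map $D$ of positive weight in a decomposition of $W$ inherits this property. Suppose that its image had at most $s$ points with first coordinate $j$. These points would form a set $\{j\}\times B$ with $|B|\le s$, leaving no possible value for $D(j,B)$. Therefore $\rank(D)\ge g(s+1)\ge kd/5000$.
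\end{proof}

\begin{example}\label{ex:trit}
Let $d=81$ and $\omega=\exp(2\pi\mathrm{i}/81)$. Take the standard basis and the two bases with vectors $(\omega^{ay}/9)_y$ and $(\omega^{y^2+ay}/9)_y$, where $a$ and $y$ run over the integers modulo $81$. Inner products between vectors of different bases have modulus $1/9$. Among any nine of these vectors, a block $U_c^*U_{c'}$ with $c\ne c'$ has at most $20$ entries, so its norm is at most $\sqrt{20}/9<1/2$. The construction above thus works with $g=1$ and $s=9$, and it gives $s_3^\me(81)\ge10>3^2$.
\end{example}

\section{Conclusion}

No classical alphabet of fixed size can exactly replace an entanglement-assisted message, even when the message is one bit and the receiver has no input. Among the families $\Q_k$ and $\Q_k^\me$ with $k\ge2$, the only exception is one bit with a maximally entangled state, for which three letters are necessary and sufficient. In particular, the bounds proposed in \cite{fw22} cannot serve as a principle that separates quantum from general non-signaling correlations.

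Measured in bits, the worst-case cost is now known to first order for $k=2$ and up to an additive constant for $k\ge3$. Measured in letters, our two bounds on $s_2(d)$ differ by a factor of order $\log\log d$, and we have not closed this gap. We also do not know the least $d$ with $s_2(d)>4$.

\appendix

\section{Systems of Parity Constraints}\label{app:parity}

\begin{proof}[Proof of Proposition~\ref{prop:parity}]
For each $i\in[M]$, make five independent uniform draws from $[N]$. Let $V_i$ be the set of values drawn an odd number of times. Then (a) holds.

Fix $I$ with $|I|=s$, where $1\le s\le t$, and reveal its $5s$ draws in order. Call a draw a repeat if its value has appeared before. If there are $j$ repeats, at least $5s-2j$ values appear exactly once, and these all belong to $V_I$. So $|V_I|<s$ requires more than $2s$ repeats. Given the past, each draw is a repeat with probability at most $5s/N$. Hence
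\[
\Pr(|V_I|<s)\le\binom{5s}{2s}\left(\frac{5s}N\right)^{2s}\le\left(\frac{800s^2}{N^2}\right)^s.
\]
There are at most $(6eN/s)^s$ sets $I$ of size $s$, so (b) fails with probability at most
\[
\sum_{s=1}^t\left(\frac{4800es}{N}\right)^s\le\sum_{s\ge1}0.4^s<1.
\]
Fix sets $V_i$ satisfying (a) and (b), and choose the signs $b_i$ independently and uniformly. By Hoeffding's inequality, a given $w$ violates fewer than $M/4$ constraints with probability at most $e^{-M/8}=e^{-3N/4}<2^{-N}$. A union bound over $w$ shows that some choice of signs satisfies (c).
\end{proof}

\section{Three Bases with Small Overlaps}\label{app:bases}

\begin{proof}[Proof of Proposition~\ref{prop:bases}]
There is nothing to prove if $s=0$, so let $d\ge1000$. It suffices to treat $s\times s$ submatrices. By the usual volume argument, the unit sphere of $\mathbf R^s$ has a $1/4$-net $\mathcal N$ with at most $9^s$ points. Approximating a pair of top singular vectors by net points shows that every real $s\times s$ matrix $X$ satisfies
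\[
\norm{X}_\infty\le\max_{u,v\in\mathcal N}u^\T Xv+\tfrac12\norm{X}_\infty.
\]
Thus $\norm{X}_\infty\ge1/2$ implies $u^\T Xv\ge1/4$ for some $u,v\in\mathcal N$.

Choose $O_1,O_2,O_3$ independently from the Haar measure. For $c\ne c'$, the matrix $O_c^\T O_{c'}$ maps any fixed unit vector to a uniform point on the sphere of $\mathbf R^d$. The inner product of such a point with a fixed unit vector is at least $\eta$ with probability at most $e^{-d\eta^2/2}$ \cite[Lemma~2.2]{ball}. Taking $\eta=1/4$, we see that the conclusion fails with probability at most
\[
3\binom ds^29^{2s}e^{-d/32}
\le3(9000e)^{d/500}e^{-d/32}
\le3e^{-d/100}<1.\qedhere
\]
\end{proof}

\end{document}
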